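\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.35in]{geometry}
\usepackage[norelsize,ruled,vlined]{algorithm2e}

\newcommand\Z{{\mathbb Z}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\CA{{\mathcal A}}
\newcommand\PC{{\mathrm{PC}}}
\newcommand\Ber{{\mathrm{Ber}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A reduction from hidden cliques to hidden partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To find a hidden partition into $k$ equal clusters in a dense random graph, spectral algorithms need the separation $\Delta$ between clusters to be of order $\sqrt k$, while exhaustive search needs only $\sqrt{\log n}$. To our knowledge, no reduction from a standard hard problem has shown that any part of this gap is real, even for hidden colorings.

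We give such a reduction. Under the partite hypergraph planted clique conjecture, the problem is hard whenever $\Delta\le n^{-\epsilon}k^{1/4}$, for every polynomially large $k$. The graph case of the conjecture gives a polynomial gap for $n^{1/2+\epsilon}\le k\le n^{1-\epsilon}$. The ordinary planted clique conjecture already implies that a hidden coloring with $n^{4/5+\epsilon}$ colors is hard to find.
\end{abstract}

\maketitle

\section{The problem and a new reduction}\label{section:intro}

Divide a set $X$ of $n=ks$ vertices uniformly at random into $k$ clusters of size $s\ge2$. Independently for all pairs, join two vertices with probability $p$ if they lie in the same cluster and with probability $q$ otherwise. Call the resulting graph $G(k,s,p,q)$. The task is to find the clusters. This is the symmetric case of McSherry's hidden partition problem \cite{MS}, also called the planted partition model or the symmetric stochastic block model. The case $p=0$ is the hidden coloring problem. We write $\tilde G(k,s,p,q)$ for the version in which each of the $n$ vertices picks one of the $k$ clusters uniformly and independently.

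Following Vu \cite{Vu}, we measure the signal by the distance between two columns of the probability matrix which belong to different clusters,
$$\Delta:=|p-q|\sqrt{2s}.$$
For dense graphs, the known algorithms give the following.

\begin{theorem}[\cite{Vu,CX}]\label{theorem:known}
Let $q$ be bounded away from $0$ and $1$, and let $C$ be a large constant. If $\Delta\ge C\sqrt{\log n}$, exhaustive search finds the partition with probability $1-o(1)$. If $\Delta\ge C(\sqrt k+\sqrt{\log n})$, a polynomial time algorithm does so.
\end{theorem}

Vu obtained the second bound for $k=o(\sqrt{n/\log n})$ with a simple SVD algorithm, improving on \cite{MS}. Chen and Xu \cite{CX} obtained it by convex programming, and conjectured that no efficient algorithm does substantially better. Their conjecture is the analogue, for growing $k$, of the hard phase predicted in \cite{DKMZ}. The basic question is whether the clusters can really be determined by the graph and yet be out of reach of every efficient algorithm.

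There is strong evidence from restricted models. Low-degree polynomials fail in essentially the conjectured range \cite{KVWX,LG,CMSW}, and versions of the low-degree conjecture transfer such bounds to general algorithms \cite{DHSS,Li}. For many other problems one has evidence of a different kind, namely a reduction from the planted clique problem \cite{Je,Ku}. Such reductions are known for a single hidden community \cite{HWX,BBH,BJ}, and for a block model with one small and one large cluster \cite{BB}.

These reductions hide the clique in a large background set of vertices. In $G(k,s,p,q)$ there is no background: a reduction which plants all the clusters but one already knows the last. Kothari, Vempala, Wein and Xu \cite{KVWX} gave a reduction for colorings which leave a fraction of the vertices uncolored, and left the case of a full coloring open. In this paper we remove the obstacle.

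\vskip2mm

We first state the assumptions. All parameters are functions of $n$ and are known to the algorithms. An algorithm is \emph{efficient} if it runs in randomized polynomial time with polynomial advice. Its \emph{advantage} between two distributions is the difference of its acceptance probabilities.

\vskip2mm
\noindent{\bf Hypothesis $\PC_D$} (partite planted clique, $D\ge2$). Take $h$ disjoint parts of $m$ vertices each. In the null distribution, every set of $D$ vertices is a hyperedge independently with probability $1/2$. In the planted distribution, we also choose a uniformly random vertex from each part and add all $D$-subsets of the chosen set. For every fixed $\eta>0$ and every $h=h(m)\le m^{1-\eta}$, every efficient algorithm has advantage $o(1)$ between the two.
\vskip2mm

These are the $k$-PC and $k$-HPC conjectures of Brennan and Bresler \cite{BB}, taken against non-uniform algorithms and with a polynomial margin below the square root threshold. Fix $\epsilon>0$ and let $\epsilon\le q\le1-\epsilon$. We work in one of two settings.

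\begin{itemize}
\item Setting A. $\PC_D$ holds for all $D$, and $k\ge n^{\epsilon}$. Put $\Gamma:=k^{1/4}$.
\item Setting B. $\PC_2$ holds, $k\ge s$, and $p/2\le q\le(1+p)/2$. Put $\Gamma:=(k/s)^{1/4}$.
\end{itemize}

The last condition in Setting B is automatic if $q=1/2$ or if $p-q=o(1)$.

\begin{theorem}\label{theorem:main}
In either setting, if $\Delta\le n^{-\epsilon}\Gamma$, then every efficient algorithm finds the partition of $G(k,s,p,q)$ with probability at most $1/2+o(1)$.
\end{theorem}

When $p$ is close to $q$, much less than the whole partition is already out of reach. A \emph{pair test} receives the graph and guesses whether vertices $1$ and $2$ lie in the same cluster. Its advantage is the probability of answering yes given that they do, minus the same probability given that they do not.

\begin{theorem}\label{theorem:pair}
In either setting, if $\Delta\le n^{-\epsilon}\Gamma$ and $|p-q|\le n^{-\epsilon}$, then every efficient pair test has advantage less than $n^{-\epsilon/2}$ for all large $n$. This holds both in $G(k,s,p,q)$ and in $\tilde G(k,s,p,q)$.
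\end{theorem}

In a smaller range we need neither parts nor hypergraphs. The \emph{ordinary planted clique conjecture at density $\gamma$} says the following: for fixed $\eta>0$, every efficient algorithm has advantage $o(1)$ between $G(N,\gamma)$ and the same graph with a randomly placed clique of size at most $N^{1/2-\eta}$.

\begin{theorem}\label{theorem:ordinary}
For every $\epsilon>0$ there is an integer $J$ with the following property. Assume the ordinary planted clique conjecture at a fixed density $\gamma\in(0,1)$. If $k\ge n^{4/5+\epsilon}$, $0<q<1$ and
$$\max\Big\{\frac pq,\frac{1-p}{1-q}\Big\}\le\gamma^{-1/J},$$
then every efficient algorithm finds the partition of $\tilde G(k,s,p,q)$ with probability at most $1/2+o(1)$.
\end{theorem}

\begin{remark}
The scope of these results is as follows.
\begin{itemize}
\item Let $k=n^\chi$. By Theorems \ref{theorem:known} and \ref{theorem:main}, there is a polynomially wide range of $\Delta$ in which the problem is solvable but hard. This holds for every $0<\chi<1$ in Setting A, and for every $1/2<\chi<1$ in Setting B.
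\item As $\Delta\le\sqrt{2s}$, Theorem \ref{theorem:main} covers \emph{every} admissible $p$ when $\chi>2/3$ in Setting A, or $\chi>3/4$ in Setting B. For dense graphs with this many clusters, the conjecture of Chen and Xu therefore follows in full from the hypothesis.
\item For smaller $k$ we do not reach the conjectured threshold. For $k\le\sqrt n$ we get $k^{1/4}$, where the truth should be $k^{1/2}$. We prove nothing for bounded $k$ or for graphs of bounded degree.
\item Theorem \ref{theorem:pair} also excludes partial recovery. An equipartition which places an expected fraction $\omega$ of the vertices correctly yields, by Cauchy--Schwarz, a pair test with advantage at least $\omega^2-1/s-1/(k-1)$.
\end{itemize}
\end{remark}

\emph{Hidden coloring.} Here $p=0$. If $q$ is fixed and $s\ge n^\epsilon$, then with probability $1-o(1)$ the hidden coloring is the only proper $k$-coloring. Indeed, at most $n^{3t}$ sets of size $s$ have largest intersection $s-t$ with a cluster, and each of them contains at least $st/2$ pairs from different clusters. Since $\sum_{t\ge1}n^{3t}(1-q)^{st/2}=o(1)$, the clusters are the only independent sets of size $s$. Theorem \ref{theorem:main} now gives the following.

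\begin{corollary}\label{cor:coloring}
Fix $0<q\le1/2$ and let $n^{3/4+\epsilon}\le k\le n^{1-\epsilon}$. Under $\PC_2$, every efficient algorithm finds a proper $k$-coloring of $G(k,s,0,q)$ with probability at most $1/2+o(1)$. If $\PC_D$ holds for all $D$, one can replace $3/4$ by $2/3$ and take any fixed $q\in(0,1)$.
\end{corollary}

Theorem \ref{theorem:ordinary} with $\gamma=1/2$ applies to colorings of edge density $q\le1-2^{-1/J}$. The exact model of \cite{KVWX}, with independent colors and $q=1/2$, is treated in Corollary \ref{cor:iid}.

\vskip2mm

The idea of the proof is to use the clique instance as \emph{noise}. The reduction chooses the partition itself, so the algorithm has nothing to tell us about the clique when it succeeds. We learn about the clique by watching the algorithm fail.

\begin{algorithm}
(0) Fix a partition $\Pi$ of $X$ into $k$ clusters, and generate the edges inside the clusters.

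(1) Convert the clique instance into the edges between the clusters.

(2) Run the given recovery algorithm on a random relabeling of this graph.

(3) Answer ``no clique'' if and only if the algorithm returns $\Pi$.
\caption{Detecting a clique with a partitioning algorithm}
\end{algorithm}

If there is no clique, Step (1) produces exactly the right distribution, and the algorithm returns $\Pi$. If there is a clique, it selects some of the clusters and plants a \emph{second} partition on their union. We arrange that a permutation of the vertices exchanges the two partitions and preserves the law of the graph. Then no algorithm, efficient or not, can return $\Pi$ with probability above $1/2$.

Switching to an indistinguishable distribution in which the answer is ambiguous is familiar from lossy constructions in cryptography \cite{PW}. Ambiguous plantings appear in \cite{St}, and two superimposed partitions are used in \cite{KVWX} to study refutation. The conversion of bits into Gaussians comes from \cite{MW,BBH}, and spreading a planted entry by a linear map of small norm follows the Bernoulli rotations of \cite{BB}. What is new here is the symmetric second partition and its construction from a clique.

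Section \ref{section:lemmas} collects four lemmas, and Section \ref{section:proof} proves Theorems \ref{theorem:main} and \ref{theorem:pair}. Section \ref{section:variants} contains the proof of Theorem \ref{theorem:ordinary} and some further consequences. Throughout, $n$ is large, and $c,C$ are positive constants which may depend on the fixed parameters. Real numbers are handled to polynomially many bits, which changes all probabilities by $n^{-\omega(1)}$.

\section{Technical lemmas}\label{section:lemmas}

The first two lemmas are standard; see \cite{MW,BBH,BB}.

\begin{lemma}[From bits to Gaussians]\label{lemma:bits}
Let $\theta=1/\log n$. There is an efficient random map from $\{0,1\}$ to $\mathbb R$ which sends a fair bit to $N(0,1)$ and the bit $1$ to $N(\theta,1)$, up to $n^{-\omega(1)}$ in total variation.
\end{lemma}

\begin{proof}
Let $\nu=N(0,1)$, and let $\nu_1$ be $N(\theta,1)$ conditioned to be at most $\frac14\log n$. The conditioning removes mass $n^{-\omega(1)}$, and $d\nu_1/d\nu\le(1+o(1))e^{1/4}<2$. Hence $\nu_0:=2\nu-\nu_1$ is a probability measure. Send the bit $i$ to a sample from $\nu_i$, drawn by rejection from $\nu$.
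\end{proof}

\begin{lemma}[Linear maps]\label{lemma:linear}
Let $T$ be a known matrix with $\|T\|\le1$. A sample from $N(v,I)$, with $v$ unknown, can be efficiently converted into a sample from $N(Tv,I)$.
\end{lemma}

\begin{proof}
Given $Z$, output $TZ+(I-TT^{\top})^{1/2}Z'$, with $Z'$ an independent standard Gaussian vector.
\end{proof}

In the next two lemmas, $d_1,\dots,d_s$ are independent and uniform in $\Z_r$, where $2\le r\le n$.

\begin{lemma}[Few coincidences]\label{lemma:few}
Let $I,I'\subset[s]$ have size at most $b$, let $e\in\Z_r$, and let $f$ be a positive integer. With probability at least $1-(b^2/r)^f$, at most $4f^2$ pairs $(j,j')\in I\times I'$ with $j\neq j'$ satisfy $d_j-d_{j'}=e$.
\end{lemma}

\begin{proof}
View the pairs as arcs of a directed graph. More than $4f^2$ arcs touch more than $2f$ vertices, so some $f$ of them form a forest. There are at most $b^{2f}$ choices for these arcs, and the $f$ equations of a forest hold with probability $r^{-f}$.
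\end{proof}

\begin{lemma}[Fourier coefficients]\label{lemma:fourier}
Partition $[s]$ into sets of size at most $b$, and identify each set $I$ with the group $\Z_{|I|}$. With probability $1-o(1)$, for all sets $I,I'$ of the partition (possibly equal), all characters $\chi$ of $I$ and $\chi'$ of $I'$, and all $e\neq0$,
$$\Big|\sum_{j\in I,\ j'\in I'}\chi(j)\chi'(j')\Big(\mathbf 1[d_j-d_{j'}=e]-\frac1r\Big)\Big|\le\Big(1+\frac b{\sqrt r}\Big)\log^3n.$$
\end{lemma}

The proof is a martingale argument, given in Appendix \ref{appendix}.

\section{Proof of Theorems \ref{theorem:main} and \ref{theorem:pair}}\label{section:proof}

Write $X=[k]\times[s]$, and let $\Pi$ be the partition into the clusters $\{g\}\times[s]$. We first place the hidden clique on $X$ as a set of marked vertices. We then spread each marked pair over many pairs, so as to form the second partition.

\subsection{Layouts}

A \emph{layout} consists of two pieces of data.
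\begin{itemize}
\item Disjoint nonempty sets of clusters $T_a$, $a\in\Z_r$, called \emph{teams}, with $r\ge2$. Some clusters may belong to no team.
\item A partition of $[s]$ into \emph{bundles} of size at most $b$. Each bundle $I$ is identified with $\Z_{|I|}$.
\end{itemize}
A \emph{marking} selects one cluster $g_a$ from each team $T_a$ and, for each $a$ and each bundle $I$, marks one vertex $(g_a,y_{a,I})$ with $y_{a,I}\in I$. A \emph{cross pair} is a pair of vertices whose clusters belong to two different teams.

In the \emph{$J$-marking problem} we are given $J$ bits for each cross pair. In the null case they are independent and fair. Under a marking, the bits of the pairs with both vertices marked equal $1$, and the others are independent and fair. A sequence of layouts is \emph{$J$-hard} if there is no efficient test and no constant $c>0$ with the following property: for infinitely many $n$ and some $\alpha=\alpha(n)$, the test accepts with probability at least $\alpha+c$ in the null case, and with probability at most $\alpha$ under every marking.

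\begin{lemma}\label{lemma:layout}
Fix $\delta\in(0,\epsilon]$. In either setting there are layouts with
\begin{equation}\label{eqn:layout}
\frac b{\sqrt r}\le n^{\delta}\,\frac{\sqrt s}{\Gamma}.
\end{equation}
In Setting A they are $J$-hard for every fixed $J$. In Setting B they are $1$-hard and have a single bundle, so that $b=s$.
\end{lemma}

\begin{proof}
Note that $\epsilon\le1/2$. In both settings $m$ will be a fixed power of $n$, so a test which is efficient in $n$ is efficient in $m$. For each $m$ we give one suitable $n$ as advice.

\emph{Setting B.} Let $m=\lfloor\sqrt n\rfloor$ and $r=\max\{2,\lceil n^{1/2-\delta}\rceil\}$, so that $r\le m^{1-\delta}$. As $\sqrt s/\Gamma=s/n^{1/4}$, a single bundle satisfies \eqref{eqn:layout}. Since $k\ge\sqrt n\ge r$, we can form $r$ teams of $\lfloor k/r\rfloor$ clusters. Each team has at least $n/2r\ge m$ vertices.

Given an instance of $\PC_2$ with $r$ parts of size $m$, inject the $a$th part into the vertices of $T_a$. Copy the edge indicators to the corresponding cross pairs, and give fresh fair bits to the other cross pairs. The null distribution becomes the null case, and a planted clique becomes a marking. Hence the layouts are $1$-hard.

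\emph{Setting A.} Put
$$\beta=\delta/10,\qquad m=\lfloor n^\beta\rfloor,\qquad h=\lfloor m^{1-\beta}\rfloor,\qquad D=\lceil2/\beta\rceil.$$
Let $i_1,i_2$ be the largest integers with $m^{2i_1}\le k$ and $m^{2i_2}\le s$. Then $i_1\ge1$ and $2(i_1+i_2)\le D$. Form $r=h^{i_1}$ teams of $m^{i_1}$ clusters each. Split $[s]$ as evenly as possible into $h^{i_2}$ bundles; each has at least $m^{i_2}$ elements. From $\sqrt k/m\le m^{i_1}\le\sqrt n$ we get $r\ge c\sqrt k\,n^{-3\beta/2}$. In the same way $h^{i_2}\ge c\sqrt s\,n^{-3\beta/2}$, so we can take $b\le C\sqrt s\,n^{3\beta/2}$. This gives \eqref{eqn:layout}.

Let $W=[h]\times[m]$, viewed as $h$ parts of size $m$. A word of $i_1+i_2$ letters from $W$ names a vertex of $X$ as follows. The first $i_1$ letters give an element of $[h]^{i_1}$, which specifies a team, and an element of $[m]^{i_1}$, which specifies a cluster in that team. The last $i_2$ letters likewise specify a bundle and one of its first $m^{i_2}$ elements. Different words name different vertices. If $S\subset W$ has one vertex in each part, then the words with all letters in $S$ name exactly the marked vertices of a marking.

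For a cross pair of named vertices, let $A\subset W$ be the set of letters in the two words. Then $1\le|A|\le D$, and both vertices are marked if and only if $A\subset S$. A given set $A$ arises from at most $D^D$ pairs. So we can address the $J$ bits of all these pairs by distinct symbols $(A,\nu)$ with $1\le\nu\le J':=JD^D$.

Suppose that some test contradicts $J$-hardness, with parameters $\alpha$ and $c$. Let $L=\lceil\log^2m\rceil$. Take an instance of $\PC_{D+1}$ whose parts consist of $L$ copies of $W$ and $DJ'$ extra parts. The number of parts is at most $m^{1-\beta/2}$. A \emph{guess} is a choice of one vertex $w_{\nu,i}$ from each extra part, where $\nu\le J'$ and $i\le D$. For each guess and each copy of $W$, build an instance of the $J$-marking problem by letting the bit $(A,\nu)$ be the indicator of the hyperedge
$$A\cup\{w_{\nu,1},\dots,w_{\nu,D+1-|A|}\}.$$
Cross pairs with an unnamed vertex receive fresh fair bits. For a fixed guess, all the hyperedges used are distinct.

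If there is no clique, every guess yields $L$ independent null instances. If there is a clique, condition on its position. The guess which consists of its vertices then yields $L$ independent marked instances. Run the test on all instances, and report a clique if, for some guess, fewer than $(\alpha+c/2)L$ of the $L$ instances are accepted. There are $m^{DJ'}$ guesses, so by Hoeffding's inequality the error probability is at most $m^{DJ'}e^{-c^2L/2}=o(1)$. This contradicts $\PC_{D+1}$.
\end{proof}

\subsection{The second partition}\label{section:second}

Fix a layout and a sequence $d_1,\dots,d_s\in\Z_r$ which is not constant. We choose the sequence later and give it to the reduction as advice.

Given a marking, let $U$ be the union of the $r$ selected clusters. For $a\in\Z_r$ and $j$ in a bundle $I$, write
$$\langle a,j\rangle:=(g_a,\ j+y_{a,I}),$$
where the addition takes place in $I$. Every vertex of $U$ has exactly one such expression. Give $\langle a,j\rangle$ the \emph{color} $d_j-a$. Two vertices of $X$ are \emph{linked} if they lie in the same cluster, or if both lie in $U$ and have the same color. Define a permutation $\iota$ of $X$ by
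$$\iota\langle a,j\rangle:=\langle d_j-a,\ j\rangle,\qquad \iota v:=v\quad\text{for }v\notin U.$$
The image of $\langle a,j\rangle$ has team $d_j-a$ and color $a$. Thus $\iota$ is an involution which exchanges team and color on $U$. This has two consequences.

\begin{itemize}
\item[(S1)] $\iota$ preserves $U$ and the set of linked pairs.
\item[(S2)] Some pair inside a cluster is sent by $\iota$ to a pair in two different clusters. Indeed, take $\langle0,j\rangle$ and $\langle0,j'\rangle$ with $d_j\neq d_{j'}$. In particular, $\iota\Pi\neq\Pi$.
\end{itemize}

It remains to plant the linked pairs without knowing the marking. Order the teams. For clusters $g\in T_a$ and $g'\in T_{a'}$ with $a$ before $a'$, and for bundles $I,I'$, consider the pairs $\{(g,j),(g',j')\}$ with $(j,j')\in I\times I'$. We call this set a \emph{cell} and identify it with the group $I\times I'$. The cells partition the cross pairs. The \emph{pattern} of the cell is
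$$F:=\{(j,j')\in I\times I':\ d_j-d_{j'}=a-a'\}.$$
It does not depend on the marking. The definitions give the following.

\begin{itemize}
\item[(S3)] If $g$ and $g'$ are both selected, the cell contains exactly one pair $y$ of marked vertices, and its linked pairs form the translate $F+y$. Otherwise the cell contains no marked pair and no linked pair.
\end{itemize}

A pair which is not a cross pair is linked if and only if it lies inside a cluster. So our task is to convolve the input with $F$ in each cell, while keeping the noise independent.

\subsection{Strong signals}

When the patterns have bounded size, this can be done with bits.

\begin{proposition}\label{prop:strong}
In either setting, if $\sqrt s\le n^{-\epsilon}\Gamma$, then every efficient algorithm finds the partition of $G(k,s,p,q)$ with probability at most $1/2+o(1)$.
\end{proposition}

\begin{proof}
Take the layouts of Lemma \ref{lemma:layout} with $\delta=\epsilon/2$, so that $b^2/r\le n^{-\epsilon}$. We choose $(d_j)$ so that every pattern has at most $t_0$ elements, and we also fix an integer $J_1$.

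In Setting A, apply Lemma \ref{lemma:few} with $f=\lceil4/\epsilon\rceil$ to the at most $n^3$ triples $(I,I',e)$ with $e\neq0$. A random sequence works for $t_0=4f^2$ with probability at least $1-1/n$, and it is constant with probability at most $1/2$. Choose $J_1$ with $t_02^{-J_1}\le\epsilon$.

In Setting B we have $r\ge n^\epsilon s^2\ge16s^2$. Take a prime $s<P\le2s$ and put $d_j=2Pj+(j^2\bmod P)$. These integers lie in $[0,8s^2)$, and the differences $d_j-d_{j'}$ with $j\ne j'$ are distinct \cite{ET}. They remain distinct modulo $r$. So we can take $t_0=1$, and we put $J_1=1$.

Now take an instance of the $J$-marking problem with $J=t_0J_1$. Consider a cell with pattern $F$. For each pair $y$ in the cell, assign to the elements $e\in F$ disjoint batches of $J_1$ of the bits of $y$. Let $B_{y,e}$ be the product of the bits in the batch. For each pair $x$ in the cell, put
$$B_x:=\max_{e\in F}B_{x-e,e},$$
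with $B_x=0$ if $F$ is empty. The variable $B_{y,e}$ is used only for $x=y+e$, so the $B_x$ are independent. Under a marking, (S3) shows that $B_x=1$ if $x$ is linked. For all other $x$, and for all $x$ in the null case, $B_x=1$ with probability
$$\gamma=1-(1-2^{-J_1})^{|F|}.$$
Make $x$ an edge with probability $p$ if $B_x=1$, and with probability $(q-\gamma p)/(1-\gamma)$ if $B_x=0$. The last number lies in $[0,1]$. In Setting A this is because $\gamma\le\epsilon\le q\le1-\epsilon$. In Setting B it is because $\gamma\in\{0,1/2\}$ and $p/2\le q\le(1+p)/2$. Finally, make each pair which is not a cross pair an edge with probability $p$ if it lies inside a cluster, and with probability $q$ otherwise.

In the null case, the result is the hidden partition model with partition $\Pi$. Under a marking, the edges are independent, with probability $p$ on linked pairs and $q$ on all others. By (S1), the law of the graph is then invariant under $\iota$.

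Let $\CA$ be an efficient recovery algorithm. Relabel the vertices uniformly at random, run $\CA$, undo the relabeling, and accept if the output is $\Pi$. In the null case we accept with the success probability of $\CA$. Under a marking, the outputs $\Pi$ and $\iota\Pi$ are equally likely. They are different by (S2), so we accept with probability at most $1/2$. The layouts are $J$-hard, and the proposition follows.
\end{proof}

\subsection{Weak signals}

We now prove Theorem \ref{theorem:pair}. The patterns may be large, so we pass to Gaussians and use cancellation.

Take the layouts of Lemma \ref{lemma:layout} with $\delta=\epsilon/4$; they are $1$-hard in both settings. Fix a non-constant sequence $(d_j)$ which satisfies Lemma \ref{lemma:fourier}. Let $\Phi$ be the standard normal distribution function, and define $\tau,\lambda$ by
$$q=\Phi(\tau),\qquad p=\Phi(\tau+\lambda).$$
As $p$ and $q$ are bounded away from $0$ and $1$, we have $|\lambda|\le C|p-q|$. By \eqref{eqn:layout} and the assumptions of the theorem,
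\begin{equation}\label{eqn:lambda}
|\lambda|\Big(1+\frac b{\sqrt r}\Big)\le C\Big(|p-q|+n^{\epsilon/4}\frac\Delta\Gamma\Big)\le Cn^{-3\epsilon/4}.
\end{equation}

Take an instance of the $1$-marking problem and apply Lemma \ref{lemma:bits} to every bit. Up to total variation $n^{-\omega(1)}$, we get a vector with law $N(v,I)$ indexed by the cross pairs. Here $v$ equals $\theta$ on the marked pairs and $0$ elsewhere, and $v=0$ in the null case.

Let $T_0$ be the linear map which acts on each cell by convolution with
$$\frac{\lambda r}{\theta(r-1)}\Big(\mathbf 1_F-\frac1r\Big).$$
The norm of a convolution operator is the largest modulus of a Fourier coefficient of its kernel. Lemma \ref{lemma:fourier} and \eqref{eqn:lambda} therefore give $\|T_0\|\le Cn^{-3\epsilon/4}\log^4n$. Put $L=\lceil n^\epsilon\log^5n\rceil$ and $Tz=(T_0z,\dots,T_0z)$, with $L$ copies. Then $\|T\|=\sqrt L\,\|T_0\|\le1$, and Lemma \ref{lemma:linear} yields $L$ independent samples from $N(T_0v,I)$.

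By (S3), $T_0v$ equals $\lambda$ on the linked cross pairs, $-\lambda/(r-1)$ on the other cross pairs inside $U$, and $0$ elsewhere. In each sample, make a cross pair an edge if its entry exceeds $-\tau$. Generate the remaining pairs as in Proposition \ref{prop:strong}. We obtain $L$ independent graphs, each with independent edges and with the same probability matrix $Q$. In the null case, $Q$ equals $p$ inside the clusters and $q$ between them. Under a marking,
$$Q_{uw}=\begin{cases}p&\text{if $u,w$ are linked,}\\ \Phi\big(\tau-\frac\lambda{r-1}\big)&\text{if $u,w\in U$ are not linked,}\\ q&\text{otherwise.}\end{cases}$$
By (S1), $Q$ is invariant under $\iota$.

Suppose that an efficient pair test $\CA$ for $G(k,s,p,q)$ has advantage at least $\zeta:=n^{-\epsilon/2}$ for infinitely many $n$. For distinct $u,w\in X$, choose a uniformly random bijection $\rho:[n]\to X$ with $\rho(1)=u$ and $\rho(2)=w$. Join $i,i'\in[n]$ independently with probability $Q_{\rho(i)\rho(i')}$. Let $f(u,w)$ be the probability that $\CA$ answers yes on this graph. Each of our $L$ graphs provides one independent trial. As $L\zeta^2\ge\log^5n$, Hoeffding's inequality lets us estimate all the numbers $f(u,w)$ to within $\zeta/5$, with probability $1-o(1)$. Accept if every estimate for a pair inside a cluster exceeds every estimate for a pair in different clusters by more than $\zeta/2$.

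In the null case, $f$ takes one value on the pairs inside clusters, and a value smaller by at least $\zeta$ on the other pairs. So we accept with probability $1-o(1)$. Under a marking, the invariance of $Q$ gives $f(\iota u,\iota w)=f(u,w)$. For the pair in (S2), the two estimates then differ by at most $2\zeta/5$, so we accept with probability $o(1)$. This contradicts $1$-hardness.

For $\tilde G(k,s,p,q)$, keep $\rho(1)=u$ and $\rho(2)=w$, but let $\rho(3),\dots,\rho(n)$ be independent and uniform in $X$. Put $Q_{xx}=p$ for all $x\in X$. In the null case we get $\tilde G(k,s,p,q)$, conditioned on whether vertices $1$ and $2$ share a cluster. Under a marking, $f$ is again invariant under $\iota$. With probability $1-n^{-\omega(1)}$, the map $\rho$ takes no value more than $\log n$ times. One trial then needs at most $\log^2n$ independent samples of each entry of $Q$. Our $L$ graphs thus provide at least $\zeta^{-2}\log^2n$ independent trials, which is enough for the same argument. This proves Theorem \ref{theorem:pair}. \qed

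\subsection{Proof of Theorem \ref{theorem:main}}

Both settings remain valid when $\epsilon$ is decreased. By passing to subsequences, we may treat the following two cases separately. If $\sqrt s\le n^{-\epsilon/2}\Gamma$, apply Proposition \ref{prop:strong} with $\epsilon/2$. Otherwise
$$|p-q|\le\Delta/\sqrt s\le n^{-\epsilon/2},$$
and Theorem \ref{theorem:pair} applies with $\epsilon/2$. After a random relabeling, a recovery algorithm has the same success probability for every partition. If this probability is $1/2+c$, then reading off whether vertices $1$ and $2$ are placed together gives a pair test with advantage at least $2c$. Hence $c\le o(1)$. \qed

\section{Variants}\label{section:variants}

\subsection{The ordinary planted clique conjecture}

When the vertices choose their clusters independently, the second partition can be random as well, and no teams are needed.

\begin{proof}[Proof of Theorem \ref{theorem:ordinary}]
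Let $r=\lfloor k^{1/2-\epsilon}\rfloor$, $f=\lceil4/\epsilon\rceil$ and $J=4f^2$. We are given a graph $H$ on $[k]$. It is either $G(k,\gamma)$, or the same graph with a clique planted on a random set $S$ of size $r$.

Give each vertex $v\in X$ a cluster $z_v\in[k]$ and a color $w_v\in[r]$, all uniform and independent. For $g\ne g'$, let $E_{gg'}$ be the set of pairs of vertices of equal color, one in cluster $g$ and one in cluster $g'$. With probability $1-o(1)$ all clusters have size at most $b:=s\log n$. Since $s\le n^{1/5-\epsilon}$ and $r\ge\frac12n^{2/5-\epsilon/2}$, we have $b^2/r\le n^{-\epsilon}$. Apply Lemma \ref{lemma:few} to the colors, with $e=0$. It shows that, with probability $1-o(1)$, $|E_{gg'}|\le J$ for all $g\neq g'$. If this fails, the reduction answers arbitrarily.

Let $t=|E_{gg'}|$. If $gg'$ is an edge of $H$, sample the edges in $E_{gg'}$ from $\Ber(p)^{\otimes t}$. Otherwise sample them from
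$$\frac{\Ber(q)^{\otimes t}-\gamma\,\Ber(p)^{\otimes t}}{1-\gamma},$$
which is a probability measure by the assumption on $p$ and $q$. Make every other pair an edge with probability $p$ if it lies inside a cluster, and with probability $q$ otherwise. Run the recovery algorithm on the resulting graph $G$, and accept if it returns the partition defined by $z$.

If $H$ has no planted clique, $(G,z)$ is within $o(1)$ in total variation of $\tilde G(k,s,p,q)$ with its hidden labels. Now suppose that there is a clique, and condition on $S$. Up to the same error, the edges of $G$ are independent given $(z,w)$. The pair $uv$ has probability $p$ if $z_u=z_v$, or if $z_u,z_v\in S$ and $w_u=w_v$. It has probability $q$ otherwise. Fix a bijection $\sigma:[r]\to S$ and define
$$(z'_v,w'_v):=\begin{cases}(\sigma(w_v),\sigma^{-1}(z_v))&\text{if }z_v\in S,\\ (z_v,w_v)&\text{otherwise.}\end{cases}$$
Then $(z',w')$ has the same law as $(z,w)$ and defines the same edge probabilities. So the algorithm is as likely to return the partition of $z'$ as that of $z$.

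These two partitions differ with probability $1-o(1)$. Indeed, with that probability more than $r$ vertices have $z_v\in S$, so two of them share a cluster. The first such pair has different colors with probability $1-1/r$. We therefore accept with probability at most $1/2+o(1)$, and the conjecture forces the same bound when there is no clique.
\end{proof}

\subsection{Independent colors at density $1/2$}

The model of \cite{KVWX} is the complement of $\tilde G(k,s,0,1/2)$. Padding reduces the model with equal sizes to it.

\begin{corollary}\label{cor:iid}
Under $\PC_2$, if $k\ge n^{7/9+\epsilon}$, then every efficient algorithm finds the hidden coloring of $\tilde G(k,s,0,1/2)$ with probability at most $1/2+o(1)$.
\end{corollary}

\begin{proof}
Let $k'=\lfloor k/(4\sqrt s)\rfloor$. A Poisson variable with mean $s$ equals $s$ with probability at least $1/(3\sqrt s)$. So among $k$ independent such variables, at least $k'$ equal $s$, except with probability $e^{-ck'}$. Conditioning on their sum being $n$ multiplies this bound by $O(\sqrt n)$. Thus, with probability $1-o(1)$, at least $k'$ clusters of $\tilde G(k,s,0,1/2)$ have size exactly $s$.

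Given $G(k',s,0,1/2)$, sample the cluster sizes of $\tilde G(k,s,0,1/2)$ and use the given graph for $k'$ clusters of size $s$. Generate all other vertices and edges, and relabel at random. The result is within $o(1)$ of $\tilde G(k,s,0,1/2)$, and its partition reveals that of the given graph. Since $s\le n^{2/9-\epsilon}$, we have $s^3/k'\le Cs^{9/2}/n\le n^{-4\epsilon}$. Proposition \ref{prop:strong} in Setting B therefore applies to $G(k',s,0,1/2)$.
\end{proof}

\subsection{Sparser graphs}

Let $q\le1/2$ and $p\le2q$, where $q$ may tend to $0$. Keeping each edge of $G(k,s,p/2q,1/2)$ with probability $2q$ produces $G(k,s,p,q)$. So, under the hypothesis and the condition on $k$ of either setting, the conclusion of Theorem \ref{theorem:main} holds whenever $\Delta\le qn^{-\epsilon}\Gamma$. Exhaustive search succeeds for $\Delta\ge C\sqrt{q\log n}$ \cite{CX}. In Setting A, a polynomial gap thus persists as long as $q\ge n^{3\epsilon}\max\{k^{-1/2},s^{-1}\}$.

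\subsection{Estimating the probability matrix}

For block models with $k$ clusters, the minimax mean squared error per entry of the probability matrix is of order $k^2/n^2+(\log k)/n$ \cite{GLZ}. Luo and Gao \cite{LG} showed that low-degree polynomials cannot attain it. The next bound is weaker than theirs, but it applies to all efficient estimators. It rules out the minimax rate for $k=n^\chi$, for every $0<\chi<2/3$.

\begin{corollary}
In Setting A, let $k\le n^{2/3}$ and $q=1/2$. For a suitable $p$ and all large $n$, every efficient estimator of the probability matrix of $G(k,s,p,q)$ has mean squared error at least $n^{-\epsilon}\sqrt k/n$ per off-diagonal entry.
\end{corollary}

\begin{proof}
Let $p-q=n^{-\epsilon/4}k^{1/4}/\sqrt{2s}$, which is at most $n^{-\epsilon/4}$ because $s\ge\sqrt k$. An error below the stated bound is $o((p-q)^2/k)$. Rounding each estimate to the nearer of $p$ and $q$ then misclassifies an expected fraction $o(1/k)$ of the pairs. At least a fraction $1/2k$ of the pairs lie inside clusters, and at least half do not. After a random relabeling we get a pair test with advantage $1-o(1)$. This contradicts Theorem \ref{theorem:pair} with $\epsilon/4$.
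\end{proof}

\appendix

\section{Proof of Lemma \ref{lemma:fourier}}\label{appendix}

We use Freedman's inequality \cite{Fr}. If a real martingale starts at $0$, has differences bounded by $B$ in absolute value, and has total conditional variance at most $V$, then its final value $M$ satisfies
$$\P(|M|\ge t)\le2\exp\Big(-\frac{t^2}{2V+2Bt/3}\Big).$$
For complex sums we apply it to the real and imaginary parts.

Fix $I,I',\chi,\chi'$ and $e\ne0$, and put $\psi(x)=\mathbf 1[x=e]-1/r$. The terms with $j=j'$ contribute at most $b/r$. The terms with $j<j'$ are treated like those with $j>j'$, with $-e$ in place of $e$. So it suffices to bound
$$M=\sum_{j\in I}\chi(j)\,g_j(d_j),\qquad\text{where}\quad g_j(x):=\sum_{j'\in I',\ j'<j}\chi'(j')\,\psi(x-d_{j'}).$$

For fixed $x$, the value $g_j(x)$ is a sum of at most $b$ independent centered terms. Each is bounded by $1$ and has variance at most $1/r$. Hence, for a large constant $C$, with probability at least $1-n^{-10}$ we have
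$$|g_j(x)|\le B:=C\big(1+\sqrt{b/r}\big)\log n\qquad\text{for all $j$ and $x$.}$$
Replace $g_j$ by $0$ whenever it violates this bound. This changes $M$ with probability at most $n^{-10}$.

The function $g_j$ is determined by $d_1,\dots,d_{j-1}$, and $\sum_xg_j(x)=0$. So the terms of $M$ are martingale differences bounded by $B$. The conditional variance of the $j$th term is $\frac1r\sum_x|g_j(x)|^2$, and we bound it in two cases.

\emph{Case 1.} $b\ge r$. The variance is at most $B^2\le4C^2(b/r)\log^2n$.

\emph{Case 2.} $b<r$. Since $\sum_x|\psi(x)|\le2$, we have $\sum_x|g_j(x)|\le2b$. The variance is at most $2bB/r\le4C(b/r)\log n$.

In both cases the total conditional variance is $V=O((b^2/r)\log^2n)$. By Freedman's inequality, with probability at least $1-2n^{-10}$,
$$|M|=O\big(\sqrt{V\log n}+B\log n\big)=O\Big(\Big(1+\frac b{\sqrt r}\Big)\log^2n\Big).$$
There are $s$ choices for $(I,\chi)$, $s$ choices for $(I',\chi')$, and fewer than $r$ choices for $e$. A union bound completes the proof. \qed

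\end{document}
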